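\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\O{{\mathcal O}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\Z{{\mathbf Z}}
\def\N{{\mathrm N}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\rad{\mathrm{rad}}
\def\ord{\mathrm{ord}}
\def\eps{\varepsilon}
\def\qed{\hfill$\Box$\par\vspace{.1in}}
\title{Counting Elliptic Curves with Torsion by Conductor over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The elliptic curves over a number field $K$ can be ordered by the norms
of their conductors.  We prove that in this ordering, for every $K$,
almost all of them have no non-zero $K$-rational torsion point.  For
fifteen of the groups $G$ whose modular curve has genus zero, we also
find the exponent of growth of the number of curves containing $G$
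(for two of them, under a condition on $K$).  The proofs use neither
Szpiro's conjecture nor any restriction on heights.  They also show
that the equation $a+b=c$ has $X^{2/3+o(1)}$ projective solutions over
$K$ with radical at most $X$.
\end{abstract}

\section{Introduction}

By Shafarevich's theorem, only finitely many elliptic curves over a
number field $K$ have a given conductor.  For a finite abelian group
$G$, we may therefore define a counting function on isomorphism
classes:
\[N_G(X)=\#\{E/K \mid \mbox{$G$ embeds in $E(K)$, and
$\N(\mathrm{cond}\,E)\leq X$}\}.\]
Lower bounds for $N_G(X)$ are easy, because a curve of small height has
small conductor.  The converse is Szpiro's conjecture.  An
unconditional upper bound must therefore account for curves of small
conductor and enormous height, whose existence cannot at present be
excluded.

When curves are ordered by height, the distribution of torsion is well
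understood.  Duke [Du] showed that almost all curves over $\Q$ have
trivial torsion, Harron and Snowden [HS] found the exponent of growth
for each group, and Bruin and Najman [BN] treated number fields.

The ordering by conductor has mainly been studied over $\Q$.  The
heuristics of Brumer and McGuinness [BM] and Watkins [Wa] predict that
the total number of curves has order $X^{5/6}$, and Duke and Kowalski
[DK] proved the bound $O(X^{1+\eps})$.  Shankar, Shankar and Wang [SSW]
and Xiao [Xi] count large families in which the discriminant is
restricted in terms of the conductor.  The work closest to ours is the
recent preprint [CT], which concerns curves over $\Q$ with prescribed
torsion.  We claim no priority for $K=\Q$.

Here $K$ is an arbitrary number field.  Corollary 3 shows that
$O(X^{5/6-\delta})$ curves of conductor norm at most $X$ have a
non-zero torsion point, so that these curves have density zero.
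Corollary 2 shows that $N_G(X)=X^{2/d+o(1)}$ for most groups whose
modular curve has genus zero, where $d$ is the number of cusps.  This
is the exponent that Szpiro's conjecture predicts.  We do not obtain
asymptotic formulas, and we do not determine the exponents for
$\Z/2$, $\Z/3$ or $\Z/4$.

Both corollaries come from Theorem 1.  Its first part says that once
the primes dividing $a$ and $b$ are prescribed, only $O(X^\eps)$
solutions of $a+b=c$ have radical at most $X$, whatever their heights.
If small primes make up a substantial part of $c$, this follows from a
gap principle.  If they do not, then $c$ is nearly a very high power.
From many such solutions we then form a product which is too close to
$1$, at too many places, to be consistent with Thue's method.  Points
of order $2$ and $3$ need the same argument over a varying extension of
$K$, together with the determinant method.

\section{Arithmetic Preliminaries}

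Let $F$ be a number field, with absolute values $\|\cdot\|_v$
normalized as usual for the product formula.  For $x\in F^*$, put
\[\ell(x)=(\log\|x\|_v)_v,\qquad m_v(x)=\max\{0,-\log\|x\|_v\},\]
and let $m_v(0)=\infty$.  We write $|\cdot|$ for the $\ell^1$-norm of a
vector.  The height of $x$ relative to $F$ is
$h(x)=\sum_v m_v(x)=\frac12|\ell(x)|$.  The {\it zeros} and {\it poles}
of $x$ are the prime ideals at which it has positive and negative
order.  For a finite set $S$ of primes, put $\N S=\prod_{\p\in S}\N\p$,
and let $Z_S(x)$ be the product of the norms of the zeros of $x$
outside $S$.  We shall often use the inequality
\begin{equation}\label{near}
m_v(y_1^{\pm1}\cdots y_k^{\pm1}-1)\geq\min_i m_v(y_i-1)-O_k(1),
\end{equation}
in which the error term occurs only at infinite places.

Throughout, $X$ is large and $L=\log X$.  In this section and in Lemmas
1 and 2, the field $F$ may vary subject to
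\begin{equation}\label{standing}
[F:\Q]\leq D,\qquad |\mathrm{disc}\,F|\leq X,\qquad \N S\leq X,
\end{equation}
where $D$ is fixed.  The following estimates are uniform under these
conditions.  They remain true if $X$ is replaced by a fixed power of
itself.

\vspace{.1in}

(A) We have $\#S\ll L/\log L$, so $c^{\#S}=X^{o(1)}$ for fixed $c$.  In
particular, if $s\ll L/\log L$ and $\mu>0$ is fixed, a set of vectors
of norm $O(H)$ in $\R^s$ can be divided into $X^{o(1)}$ classes of
diameter at most $\mu H$.

(B) For fixed $A$, there are $X^{o(1)}$ fractional ideals
$\prod_{\p\in S}\p^{k_\p}$ with $\sum|k_\p|\log\N\p\leq AL$.  Indeed,
for every $\sigma>0$ their number is at most
$X^{A\sigma}\prod_{\p\in S}(1+2/(\N\p^\sigma-1))$.  Hence there are
$X^{o(1)}$ $S$-units of height at most $AL$, since two generators of an
ideal whose vectors $\ell$ lie in the same unit cube differ by one of
$O(1)$ units.

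(C) Let $s$ be $\#S$ plus the number of infinite places.  Evertse [Ev]
proved that $x+y=1$ has at most $3\cdot7^{[F:\Q]+2s}=X^{o(1)}$
solutions in $S$-units.

(D) By Bugeaud and Gy\H{o}ry [BG], each such solution satisfies
$h(x)\leq(cs)^{cs}(PR_S)^c$.  Here $c=c(D)$, $P$ is the largest of $2$
and the norms of the primes in $S$, and $R_S$ is the $S$-regulator.
Since $R_S\ll|\mathrm{disc}\,F|\,\N S$, this gives $h(x)\leq X^{O(1)}$.

(E) Call a finitely supported vector $b=(b_v)$ a {\it divisor} if
$\sum b_v=0$ and $b_\p\in\Z\log\N\p$ for all $\p$.  By Minkowski's
theorem, there is $\beta\in F^*$ with $\log\|\beta\|_v\leq b_v$ for all
$v$ except one infinite place, where the excess is at most $L/2$.
Thus $|\ell(\beta)-b|\leq L$, and the finite part of $\ell(\beta)-b$
corresponds to an integral ideal of norm at most $X$.  There are
$O(X^2)$ such ideals.

\vspace{.1in}

We also need two facts about a fixed number field $K$.

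\vspace{.1in}

(F) If $B_v>0$, with $B_v=1$ for almost all $v$, then the number of
$x\in K$ with $\|x\|_v\leq B_v$ for all $v$ is $O(1+\prod B_v)$.

(G) An absolutely irreducible affine plane curve of degree $e$ contains
$O_{K,e,\eps}(Y^{1/e+\eps})$ points of $\O_K^2$ whose coordinates have
all their conjugates bounded by $Y^{1/[K:\Q]}$.  This is due to
Bombieri and Pila [BP] over $\Q$; see Paredes and Sasyk [PS] for
general $K$.  (If the curve is not defined over $K$, it follows from
B\'ezout's theorem.)

\section{The Main Theorem}

From now on $K$ is a fixed number field.  Implied constants may depend
on $K$ and on $\eps>0$, but never on $S$.

\begin{thm}
There is a constant $\delta=\delta(K)>0$ with the following property.
Let $S$ be a set of primes of $K$ with $\N S\leq X$.  Consider the
elements $\lambda\in K\setminus\{0,1\}$ whose zeros all lie in $S$ and
which satisfy $Z_S(1-\lambda)\leq X$.

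\vspace{.1in}

i) The number with no pole outside $S$ is $O(X^\eps)$.

\vspace{.1in}

ii) The number whose poles outside $S$ all have order divisible by $3$
is $O(X^{3/5+\eps})$.

\vspace{.1in}

iii) The number whose poles outside $S$ all have even order is
$O(X^{2/3-\delta})$.
\end{thm}

For a finite reduced subscheme $\Sigma\subset\P^1_K$ and a point
$t\in\P^1(K)$ outside $\Sigma$, let $\rad_\Sigma(t)$ be the product of
the norms of the primes modulo which $t$ meets $\Sigma$.

\begin{cor}
Suppose that $\Sigma$ has degree $d\geq3$, and consists of $d_1\neq1$
rational points and $d_2$ other closed points.  Then
\[X^{2/d}\ll\#\{t\mid\rad_\Sigma(t)\leq X\}\ll X^{2/(d_1+2d_2)+\eps},\]
with constants depending also on $\Sigma$.  If every point of $\Sigma$
has degree at most $2$, the number is therefore $X^{2/d+o(1)}$.
\end{cor}

The choice $\Sigma=\{0,1,\infty\}$ gives the statement about $a+b=c$ in
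the abstract.  The next table lists the groups
$G=\Z/m\times\Z/N$, with $m\mid N$, whose modular curve has genus zero,
apart from the cyclic groups of order at most $4$.  The number of cusps
is $d$.
\[\begin{array}{c|l}
d & G\\ \hline
3 & \Z/2\times\Z/2\\
4 & \Z/5,\quad \Z/6,\quad \Z/2\times\Z/4,\quad \Z/3\times\Z/3\\
6 & \Z/7,\quad \Z/8,\quad \Z/2\times\Z/6,\quad \Z/4\times\Z/4\\
8 & \Z/9,\quad \Z/10,\quad \Z/3\times\Z/6\\
10 & \Z/12,\quad \Z/2\times\Z/8\\
12 & \Z/5\times\Z/5
\end{array}\]

\begin{cor}
Let $G$ be in the table.  Assume that $K$ contains the $m$th roots of
unity, as it must if $G$ is to occur.  If $N$ is $7$ or $9$, assume
also that $\cos(2\pi/N)\in K$.  Then
\[X^{2/d}\ll N_G(X)\ll X^{2/d+\eps}.\]
\end{cor}

\begin{cor}
Among the elliptic curves over $K$ with conductor of norm at most $X$,
there are $O(X^{5/6-\delta'})$ with a rational point of order $2$, for
some $\delta'=\delta'(K)>0$.  There are $O(X^{4/5+\eps})$ with a
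rational $3$-isogeny, and $O(X^{2/3+\eps})$ with a rational point of
prime order at least $5$.  The proportion with trivial torsion subgroup
tends to $1$ as $X\rightarrow\infty$.
\end{cor}

\noindent
{\it Proof of Corollary 1:} We have $\rad_\Sigma(t)\ll e^{dh(t)}$, so
the lower bound follows from Schanuel's theorem [Sch].

Put $e=d_1+2d_2$.  Up to a bounded factor, $\rad_\Sigma(t)$ is the
product of the radicals attached to the closed points of $\Sigma$.
Suppose that it is at most $X$.  Since $d_1\neq1$, there is a subscheme
$\Sigma'$, consisting of either two rational points or one other closed
point, with $\rad_{\Sigma'}(t)\ll X^{2/e}$.  Fix $\Sigma'$ and the set
of primes at which $t$ meets it; there are $O(X^{2/e})$ choices.

Over a splitting field $K'$ of $\Sigma$, choose a coordinate $\lambda$
on $\P^1$ taking the values $0$ and $\infty$ at points of $\Sigma'$,
and the value $1$ at a third point of $\Sigma$.  Then $\lambda(t)$ is an
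$S$-unit for a set $S$ of primes of $K'$ determined by our choices.
Both $\N S$ and $Z_S(1-\lambda(t))$ are $X^{O(1)}$.  Theorem 1(i) over
$K'$ leaves $O(X^\eps)$ values of $t$.  \qed

\noindent
{\it Proof of Corollary 2:} Suppose first that $\#G>4$.  The modular
curve is then $\P^1_K$ and carries a universal curve $E_t$.  Let
$\Sigma$ be its set of cusps.  If $m\geq3$, all the cusps are rational
over $K$.  If $m\leq2$, the parametrizations in [Ku] show that at least
two cusps are rational and that all have degree at most $2$ over $\Q$,
except for one cubic point when $N=7$ or $9$.  That point splits over
$\Q(\cos(2\pi/N))$.  Corollary 1 therefore applies with exponent $2/d$.

The singular fibres of the family are multiplicative, because an
additive fibre admits at most four torsion sections.  So, outside a
fixed finite set of primes, $E_t$ has multiplicative reduction where
$t$ meets $\Sigma$ and good reduction elsewhere.  The conductor
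exponents at the remaining primes are bounded.  Hence
$\N(\mathrm{cond}\,E_t)\asymp\rad_\Sigma(t)$.  Each curve arises from
$O(1)$ values of $t$, and the result follows.

A curve containing $\Z/2\times\Z/2$ is a quadratic twist of
$y^2=x(x-1)(x-t)$.  The odd primes at which $t$ meets
$\Sigma=\{0,1,\infty\}$ are bad.  Any other odd bad prime is additive,
so the product ${\mathfrak a}$ of these other primes satisfies
$\rad_\Sigma(t)\,\N{\mathfrak a}^2\ll X$.  Given $t$ and
${\mathfrak a}$, there are $X^{o(1)}$ twists.  Summing
$(X/\N{\mathfrak a}^2)^{2/3+\eps}$ over ${\mathfrak a}$ gives the upper
bound.  For the lower bound, write $t=a/b$, where the integers $a,b$
generate one of a fixed finite set of ideals, and use the curve
$y^2=x(x-a)(x-b)$.  \qed

\noindent
{\it Proof of Corollary 3:} There are $X^{o(1)}$ curves with a given
$j$-invariant and a given set of bad primes of norm at most $X$.  If
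$j=0$ or $1728$ every bad prime is additive, so these curves number
$O(X^{1/2+\eps})$ and may be ignored.

A curve with a point of order $n=2$ has an equation
$y^2=x(x^2+ax+b)$.  With $\lambda=4b/a^2$, we have
\[j=\frac{64(4-3\lambda)^3}{\lambda^2(1-\lambda)},\qquad
\Delta=a^6\lambda^2(1-\lambda).\]
A curve with an isogeny of degree $n=3$ is a quadratic twist of
$y^2+axy+by=x^3$.  With $\lambda=27b/a^3$, the latter has
\[j=\frac{27(9-8\lambda)^3}{\lambda^3(1-\lambda)},\qquad
\Delta=3^{-9}a^{12}\lambda^3(1-\lambda).\]
Let $\p\nmid6$.  In both cases $\p$ is a pole of $j$ exactly when it is
a zero of $\lambda$ or of $1-\lambda$.  If $\p$ is a pole of $\lambda$
of order prime to $n$, then $j$ is integral at $\p$ and
$6\nmid\ord_\p\Delta$, so the reduction is additive.

The elements $\lambda$ and $1-\lambda$ have the same poles.
Interchanging them if necessary, suppose that the multiplicative primes
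at which $\lambda$ vanishes have the smaller product of norms.  Let $S$
consist of the zeros of $\lambda$, the additive primes, and the primes
above $6$.  Then $\N S\ll X^{1/2}$ and $Z_S(1-\lambda)\ll X/\N S$.
Apply Theorem 1 with a constant multiple of $X/\N S$ in place of $X$.
The number of curves is
\[\ll X^\eps\sum_{\N S\ll X^{1/2}}(X/\N S)^\theta\ll
X^{(1+\theta)/2+\eps},\]
where $\theta=2/3-\delta$ for $n=2$ and $\theta=3/5$ for $n=3$.

Points of order $5$ are covered by Corollary 2.  Let $P$ have prime
order $p\geq7$; by Merel's theorem [Me], $p$ is bounded in terms of
$K$.  Put
\[t=\frac{x(2P)-x(3P)}{x(P)-x(3P)}.\]
Both $t$ and $1-t$ are units at every good prime not dividing $p$.
Moreover $t$ is a non-constant function on $X_1(p)$, since it has
leading term $q^{1/p}$ for the point $q^{1/p}$ of the Tate curve.  Each
value of $t$ thus comes from $O(1)$ curves, and Corollary 1 gives
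$O(X^{2/3+\eps})$.

Finally, take coprime $a,b\in\O_K$ whose conjugates have absolute
values in $[Y^2,2Y^2]$ and $[0,Y^3]$ respectively.  The equations
$y^2=x^3+ax+b$ give $\gg Y^{5[K:\Q]}$ isomorphism classes, with
conductors of norm $O(Y^{6[K:\Q]})$.  So the total number of curves is
$\gg X^{5/6}$.  \qed

\noindent
{\it Proof of Theorem 1:} We treat separately the $\lambda$ whose
height exceeds a large multiple of $L$ and those whose height is
$O(L)$.  The first lemma is a form of Thue's method.  It is close to
the estimates for two logarithms of Bombieri and Cohen [BC] and of
Bugeaud [Bu].  We prove it because we need it at finite and infinite
places at once.  The conditions (\ref{standing}) are in force.

\begin{lem}
For each integer $c\geq1$ there is $\eta>0$ with the following
property.  Let $q\geq1$ be an integer, let $A$ be large in terms of $c$
and $q$, and let $X$ be large in terms of $c$ and $D$.  Put $H=AL$, and
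let $Q$ be an integer in $[A/2q,A/q]$.  Suppose that
$\alpha,\beta\in F^*$, $\gamma=\alpha\beta^Q$, and numbers $w_v\geq0$
satisfy
\[h(\alpha)\leq\eta H/q,\qquad h(\beta)\leq cqL,\qquad
\sum w_v\geq H/c,\]
\[m_v(\beta-1)\geq w_v/A\quad\mbox{and}\quad m_v(\gamma-1)\geq w_v
\quad\mbox{for all $v$}.\]
Then $\gamma=1$.
\end{lem}

\noindent
{\it Proof:} Put $b=20c^2$ and $\eta=1/(4bc)$, and suppose that
$\gamma\neq1$.  Then $\beta\neq1$, since otherwise
$H/c\leq h(\alpha-1)\leq\eta H+O(1)$.

Let $r=bq$, $I=\lceil4A/r\rceil$ and $e_0=\lceil3rI/4\rceil$.  Note that
$I\leq5A/r\leq Q$ and $rQ\leq bA$.  By Siegel's lemma there are integers
$p_{il}$, not all zero and of size $e^{O(A)}$, such that
\[f=\sum_{0\leq l<r}f_l,\qquad f_l(U)=\sum_{0\leq i<I}p_{il}U^{i+lQ},\]
vanishes to order at least $e_0$ at $U=1$.  Indeed, there are $rI$
unknowns and $e_0$ equations, with binomial coefficients at most
$2^{rQ}$.

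Let $e_1$ be the order of $g=\sum\gamma^{-l}f_l$ at $U=\beta$.  The
non-zero $f_l$, say $\rho$ in number, are linearly independent because
$I\leq Q$.  Their Wronskian with respect to $U\,d/dU$ is a power of $U$
times a non-zero polynomial of degree at most $\rho(I-1)$.  It vanishes
to order at least $e_0-\rho+1$ at $1$, and at least $e_1-\rho+1$ at
$\beta$.  Hence $e_0+e_1\leq rI+r$, and
\[e_0-e_1\geq rI/2-r\geq A.\]
Now define
\[\Phi(U,V)=\sum_{i,l}p_{il}\binom{i+lQ}{e_1}U^iV^l,\qquad
\xi=\Phi(\beta,\alpha^{-1})=\frac{\beta^{e_1}g^{(e_1)}(\beta)}{e_1!}\neq0.\]
Since $\Phi(U,U^Q)=U^{e_1}f^{(e_1)}(U)/e_1!$, we can write
\[\Phi(U,V)=(U-1)^{e_0-e_1}\Phi_1(U)+(V-U^Q)\Phi_2(U,V).\]
The $\Phi_i$ have integer coefficients of size $e^{O(A)}$ and degree
$O(A)$ in $U$, and $\deg_V\Phi_2<r-1$.  Also
$\alpha^{-1}-\beta^Q=\alpha^{-1}(1-\gamma)$.  We use this expression at
the places with $w_v>0$, where $\|\beta-1\|_v<1$, and the definition of
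$\Phi$ elsewhere.  For every $v$ we get
\[\log\|\xi\|_v\leq-w_v+I\,m_v(1/\beta)+r\,m_v(\alpha)+O(A),\]
with the last term only at infinite places.  The product formula gives
\[H/c\leq I\,h(\beta)+r\,h(\alpha)+O(A)\leq H/4c+H/4c+O(H/L),\]
which is false for large $X$.  \qed

The lemma requires $\beta$ to be close to $1$.  When there are many
solutions, this can be arranged by the pigeonhole principle.

\begin{lem}
Given an integer $c\geq1$ and $\eps>0$, there are $\mu>0$ and $A_0$
such that the following holds for large $X$.  Let $H\geq A_0L$.  Let
$w_v\geq0$ be supported on $S$ and the infinite places, with
$H/c\leq\sum w_v\leq cH$.  Let ${\mathcal Y}\subset F\setminus\{0,1\}$,
and suppose that for all $y,y'\in{\mathcal Y}$:

a) $h(y)\leq cH$, the zeros of $y-1$ lie in $S$, and the set of zeros
and poles of $y$ has norm at most $X$;

b) $\sum_v\max\{0,w_v-m_v(y-1)\}\leq\mu H$;

c) the sum of $|\log\|y/y'\|_\p|$ over all primes $\p$, with at most
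$c$ exceptions, is at most $\mu H$.

\noindent
Then $\#{\mathcal Y}\leq X^\eps$.
\end{lem}

\noindent
{\it Proof:} Put $c_0=2cD+c+5$, and choose an integer
$u>(c_0+1)/\eps$.  Let $\eta$ be given by Lemma 1 for the constant
$15uc$.  Choose an integer $J\geq6uc/\eta$, and put
$\mu=1/(2J^{c+1})$.  Write $A=H/L$, and suppose that
$\#{\mathcal Y}>X^\eps$.

We first approximate each $y$ by a high power.  Fix
$y_0\in{\mathcal Y}$ and a multiple $Q_0$ of $(J^c)!$ in $[A/2,A]$.  For
each $y$, Dirichlet's theorem gives $q\leq J^c$ such that
$q\,\ord_\p(y/y_0)/Q_0$ is within $1/J$ of an integer $n_\p$ at each
exceptional prime in (c).  We may assume that these primes are zeros or
poles of $y/y_0$, and so have norm at most $X$.  Put $Q=Q_0/q$.  Define
a divisor $b(y)$ to be $-n_\p\log\N\p$ at the exceptional primes, zero
at the other primes, and $Q^{-1}\log\|y/y_0\|_v$ at the infinite
places, with one infinite coordinate corrected to make the sum zero.
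Then
\begin{equation}\label{approx}
|\ell(y/y_0)-Qb(y)|\leq2\mu H+\frac{2cQL}{J}\leq\frac{3cH}{qJ},
\qquad |b(y)|\leq14cqL.
\end{equation}

Pass to a subset of ${\mathcal Y}$ on which $q$ is constant.  Assign
random signs to the primes outside $S$, and keep only those $y$ whose
zeros outside $S$ are all positive and whose poles outside $S$ are all
negative.  By (A), some choice of signs leaves $X^{\eps-o(1)}$ elements.
There is now no cancellation outside $S$ in a product
$y_1\cdots y_u$.  The value of the product thus determines a set $S'$,
of norm at most $X^{u+1}$, for which all $y_i$ and $1-y_i$ are
$S'$-units.  By (C), each value arises from $X^{o(1)}$ tuples.  So there
are more than $X^{c_0}$ different products.

For each product choose one tuple, and use (E) to find $\beta$ such
that $\kappa=\ell(\beta)-\sum b(y_i)$ has $|\kappa|\leq L$.  Classify
the products by the following data:
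\begin{itemize}
\item the finite part of $\kappa$, and a unit cube containing its
infinite part;
\item for $\p\in S$, the order of $\beta$ at $\p$ and the class of its
unit part modulo $\p^{k_\p}$, where
$k_\p=\lceil w_\p/(A\log\N\p)\rceil$;
\item at each infinite place, a square of side $X^{-c}/4$ in
$\C/2\pi i\Z$ containing $\log\beta$.
\end{itemize}
We have $h(\beta)\ll L$ and $\prod\N\p^{k_\p}\leq X^{c+1}$.  By (B) and
(E), there are at most $X^{c_0}$ classes.  Take two different products
in one class.  Let $\gamma\neq1$ be their quotient, let $\beta$ now be
the quotient of the corresponding elements, and put
$\alpha=\gamma\beta^{-Q}$.  By (\ref{approx}),
\[h(\alpha)\leq\frac{3ucH}{qJ}+O(Q)\leq\frac{\eta H}{q},\qquad
h(\beta)\leq15ucqL.\]
By construction $m_v(\beta-1)\geq w_v/A$ for all $v$.  By (b) and
(\ref{near}), the numbers $w_v'=\min\{w_v,m_v(\gamma-1)\}$ have sum at
least $H/c-2u\mu H-O(1)\geq H/2c$.  This contradicts Lemma 1 if $A_0$
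is large.  \qed

We return to $K$.  Fix a finite set $S_0$ containing the primes above
$6$ and the prime factors of a system of integral representatives of
the ideal classes.  Multiplying $X$ by a constant, we may assume that
$S_0\subset S$.  Put $n=1,3,2$ in parts (i), (ii), (iii) of the theorem,
respectively.

\begin{lem}
For each small $\eps>0$ there is $A_1$ such that the number of
$\lambda$ with $h(\lambda)\geq A_1L$ is $O(X^{4\eps})$ in part (i), and
$O(X^{1/2+4\eps})$ in parts (ii) and (iii).
\end{lem}

\noindent
{\it Proof:} Let $\omega=0$ if $n=1$, and otherwise let $\omega$ be a
primitive $n$th root of unity.  Choose $x$ with $x^n=1/\lambda$, and
put $F=K(x,\omega)$.  Since $\lambda$ is an $S$-unit times an $n$th
power, there are $X^{o(1)}$ possibilities for $F$.  Fix one.  It is
unramified over $K$ outside $S$, so (\ref{standing}) holds with a fixed
power of $X$ in place of $X$.  For the rest of this proof, heights and
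places $v$ refer to $F$.

The poles of $x$ lie above $S$, as do its zeros if $n=1$.  The elements
$(x-1)/(\omega-1)$ and $(\omega-x)/(\omega-1)$ have sum $1$, and are
units away from $S$ and the zeros of $1-\lambda$.  So
$h(x)\leq X^{O(1)}$ by (D).  At the cost of a factor $O(L)$, we may
assume that $H/2<h(x)\leq H$ for a fixed $H$.

Put $m_v^*=m_v(x^n-1)$.  The {\it mass} of a set of places of $K$ is
the sum of the $m_v^*$ above it.  The total mass is $nh(x)+O(1)$, and it
is carried by the infinite places and the zeros of $1-\lambda$.  Let
$T_1$ be the set of zeros of $1-\lambda$ outside $S$ with norm at most
$X^\eps$.  At most $1/\eps$ other zeros lie outside $S$; call them
large.  Take $\mu$ from Lemma 2, for an integer $c\geq2+12/\eps$ and
with the exponent chosen so that its conclusion reads
$\#{\mathcal Y}\leq X^\eps$.

\vspace{.1in}

\noindent
CASE I: $T_1$ has mass at most $\mu H/8$, or else $n\geq2$ and
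$\N T_1\leq X^{1/2}$.  Put $T=\emptyset$ in the first event and $T=T_1$
in the second.  Fix $T$; there is one choice if $n=1$, and there are
$O(X^{1/2})$ otherwise.  Consider the vector formed by $m_v(1/x)$,
$m_v(x-1)$ and $m_v(x-\omega)$, for $v$ infinite or above $S\cup T$.
By (A), we can divide the $x$ into $X^{o(1)}$ classes on which this
vector varies by at most $\mu H/4$.

In a class containing $x_0$, put
\[y=\frac{x-1}{x-\omega},\qquad w_v=m_v(1/x_0).\]
Since $y-1=(\omega-1)/(x-\omega)$, conditions (a) and (b) of Lemma 2
hold.  At finite places, $\log\|y\|_v=m_v(x-\omega)-m_v(x-1)$.  So (c)
holds, the exceptions being the places above the large zeros of the two
solutions.  Each class therefore has at most $X^\eps$ elements.

\vspace{.1in}

\noindent
CASE II: all remaining $\lambda$.  Divide $T_1$ into at most $1+1/\eps$
sets of norm at most $X^{2\eps}$.  One of them, $T_0$, has mass at
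least $\mu'H$, where $\mu'=\mu/(8+8/\eps)$.  If $n=1$, put $T=T_0$.

If $n\geq2$, then $\N T_1>X^{1/2}$, so the set of large zeros has norm
at most $X^{1/2}$.  By adding small zeros to it one at a time, we can
divide the zeros outside $S\cup T_0$ into two sets of norm at most
$X^{1/2+\eps}$.  Let $T$ be the union of $T_0$ and the one with the
greater mass.

Fix $T$; there are $O(X^{2\eps})$ choices if $n=1$, and
$O(X^{1/2+3\eps})$ otherwise.  Let $\Omega$ consist of the infinite
places of $F$ and those above $S\cup T$.  Then
\begin{equation}\label{mass}
\sum_{v\in\Omega}m_v^*\geq
\begin{cases}\mu'H&\mbox{if $n=1$,}\\
h(x)+\mu'H/2-O(1)&\mbox{if $n\geq2$.}\end{cases}
\end{equation}
Divide the $x$ into $X^{o(1)}$ classes, so that in each class the same
$n$th root of unity is nearest to $x$ at each $v\in\Omega$, and the
vector $(m_v(x),m_v(1/x),m_v^*)_{v\in\Omega}$ varies by at most
$\mu'H/10$.  If $x\neq x'$ lie in one class, then (\ref{near}) gives
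\[h(x/x')\geq\sum_{v\in\Omega}m_v(x/x'-1)-O(1)\geq
\sum_{v\in\Omega}m_v^*-\mu'H/10-O(1).\]
On the other hand, $h(x/x')\leq\mu'H/10$ if $n=1$.  For any $n$, the
inequality
\[m_v(x/x')\leq m_v(x)+|m_v(1/x')-m_v(1/x)|\]
gives $h(x/x')\leq h(x)+\mu'H/10$.  These bounds contradict
(\ref{mass}), so each class has at most one element.  \qed

Lemma 3 and (B) prove part (i).  For the other two parts, it remains to
count the $\lambda$ with $h(\lambda)\leq A_1L$.  In part (iii) we take
the $A_1$ belonging to $\eps=1/100$, so that it depends only on $K$.
Constants may now depend on $A_1$.

For each $\p\notin S_0$, choose $\pi_\p\in\O_K$ which generates $\p$
away from $S_0$ and has all its conjugates $O(\N\p^{1/[K:\Q]})$.  For a
product $M=\prod\pi_\p^{k_\p}$, write
$\langle M\rangle=\prod\N\p^{k_\p}$.  We can write $\lambda=a/z^n$ and
\begin{equation}\label{main}
z^n=a+bW,\qquad W=\prod_i\pi_{\p_i}^{k_i},
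\end{equation}
where $a,b$ are $S$-units, $z$ is a product of generators, and the
$\p_i$ are the zeros of $1-\lambda$ outside $S$.  All these elements
have height $O(L)$.  By (B) we may fix $a$ and $b$, and count the $z$.
Put $\theta_i=(\log\N\p_i)/L$, so that $\sum\theta_i\leq1$.

A {\it part} of $W$ is a product $M$ of some of the factors
$\pi_{\p_i}^{k_i}$.  By (B), there are $\rho X^{o(1)}$ possible parts
with $Z_S(M)\leq\rho$.  Fix $M$.  We say that a function $g$ has
{\it size} at most $V$ on a set of solutions if $\|g\|_v\leq B_v$
throughout the set, where $\prod B_v\leq V$ and $B_\p=1$ for all
$\p\notin S$ not dividing $M$.

Divide the solutions having $M$ as a part into $X^{o(1)}$ classes, as
follows.  Fix $z$ modulo each $\p_i^{k_i}$ occurring in $M$; there are
at most $n$ possibilities for each.  For $v$ infinite or in $S$, fix
the $n$th root of $a$ in $\overline{K}_v$ nearest to $z$.  For $v$
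infinite or in $S_0$, fix $\|W\|_v$ up to a factor of $2$.  The distance
from $z$ to the nearest root is at most $\|bW\|_v^{1/n}$, and $b$ is an
$S$-unit.  So on a class containing $z_0$,
\begin{equation}\label{size}
\mbox{$z-z_0$ has size
$O(\langle W\rangle^{1/n}/\langle M\rangle)$.}
\end{equation}
By (F), a class with $\langle M\rangle\geq\langle W\rangle^{1/n}$ has
$O(1)$ elements.  It follows that:
\begin{equation}\label{split}
\parbox{4.4in}{at most $X^{\theta+o(1)}$ solutions have the property
that the $\theta_i$ can be divided into $n$ groups, each with sum at
most $\theta$.}
\end{equation}
For the other solutions we use the $\p$-adic determinant method of
Heath-Brown [HB].  The saving comes from the congruence built into
(\ref{size}); compare Browning and Verzobio [BV].  Let $\nu_e(N)$ be the
sum of the degrees of the $N$ lowest monomials in $e$ variables.  Then
$\nu_1(N)\sim N^2/2$ and $\nu_2(N)\sim\frac23N\sqrt{2N}$.

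\begin{lem}
Let $\q$ be a squarefree ideal prime to $S$ and $M$.  Let
${\mathcal P}$ be a set of $\q$-integral points of an $e$-dimensional
affine hypersurface with $\q$-integral coefficients, all reducing to
the same smooth point modulo each $\p\mid\q$.  Let $g_1,\ldots,g_N$ be
$\q$-integral polynomials of sizes at most $V_1,\ldots,V_N$ on
${\mathcal P}$.  If
\[(N!)^{[K:\Q]}V_1\cdots V_N<\N\q^{\nu_e(N)},\]
then a non-trivial linear combination of the $g_i$ vanishes on
${\mathcal P}$.
\end{lem}

\noindent
{\it Proof:} At each $\p\mid\q$, expand the $g_i$ as integral power
series in $e$ local parameters.  This shows that every $N\times N$
determinant $\det(g_i(P_j))$ is divisible by $\q^{\nu_e(N)}$.  By the
product formula it is zero.  \qed

\begin{lem}
Let $z^n=f(w)$ be absolutely irreducible, where $f\in K[w]$ has bounded
degree and coefficients of height $O(L)$.  Let ${\mathcal P}$ be a set
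of solutions in $\O_K^2$ of height $O(L)$, with $z\neq0$.  Let $g$ be
$w$, or $z-z_0$ with $z_0$ taken from ${\mathcal P}$.  If $g$ has degree
$k$ on the curve and size at most $V$ on ${\mathcal P}$, where
$V\geq1$, then $\#{\mathcal P}\ll V^{1/k}X^\eps$.
\end{lem}

\noindent
{\it Proof:} Only $O(1)$ primes of norm at least $X^\eps$ lie in $S$,
or divide $M$, a denominator of $f$, or a given $z$.  So we can fix
$O(1)$ primes $\q$ of norm $\asymp V^{1/k}X^\eps$ such that, for each
point of ${\mathcal P}$, one of them is none of these.  The point is
smooth modulo that prime, and there are $O(\N\q)$ residue classes.

Let $g'$ be the other coordinate, which has size $X^{O(1)}$.  The
$N=kI$ functions $g^ig'^j$, with $i<I$ and $j<k$, are linearly
independent on the curve.  The product of their sizes is at most
$V^{NI/2}X^{O(N)}$.  If $I$ is large in terms of $\eps$, Lemma 4
applies; here we may assume that $V\leq X^{O(1)}$.  By B\'ezout's
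theorem each residue class has $O(1)$ points.  \qed

Let $n=3$.  Suppose that every $\theta_i$ is at most $3/5$.  Start with
one group for each $\theta_i$, and merge the two groups of least sum as
long as there are more than three.  A merged group has sum at most
$1/2$, so (\ref{split}) applies with $\theta=3/5$.  Otherwise
$W=M\pi_\p^k$, with $k$ bounded and $\rho=Z_S(M)\leq X^{2/5}$.  The
function $w=\pi_\p$ has degree $3$ on the curve $z^3=a+bMw^k$, and size
$O(X/\rho)$.  Lemma 5 gives $O((X/\rho)^{1/3}X^\eps)$ solutions for
each $M$.  Summing over $M$ proves part (ii).

Let $n=2$.  Let $k_0$ bound the exponents $k_i$ for which
$\theta_i\geq1/4$, and put $\tau=1/(1000k_0)$.  We show that each of
three cases contributes $O(X^{2/3-\tau+\eps})$.

\vspace{.1in}

\noindent
CASE I: the $\theta_i$ can be divided into two groups, each with sum at
most $2/3-\tau$.  This is covered by (\ref{split}).

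\vspace{.1in}

\noindent
CASE II: some $\theta_i$ exceeds $2/3-\tau$.  Write $W=M\pi_\p^k$, with
$k\leq k_0$ and $\rho=Z_S(M)\leq X^{1/3+\tau}$.  The function $z-z_0$
has degree $k$ on $z^2=a+bMw^k$.  Since $\langle M\rangle\geq\rho$, its
size on each class is $O((X/\rho)^{k/2}\rho^{-1/2})$ by (\ref{size}).
Lemma 5 gives $O(X^{1/2+\eps}\rho^{-1/2-1/(2k_0)})$ solutions for each
$M$.  The sum over $M$ is $O(X^{2/3+\tau/2-1/(6k_0)+2\eps})$, which is
enough.

\vspace{.1in}

\noindent
CASE III: neither of the above.  Then no subset of the $\theta_i$ has
its sum in $[1/3+\tau,2/3-\tau]$, and every $\theta_i$ is less than
$1/3+\tau$.  Remove the largest $\theta_i$.  The others still have sum
greater than $2/3-\tau$.  When they are added in decreasing order, the
partial sums jump over this interval, and not at the first step.  Hence
the three largest $\theta_i$ all lie between $1/3-2\tau$ and
$1/3+\tau$.

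Write the corresponding part of $W$ as $r^is^jt^k$, where $r,s,t$ are
generators and $k_0\geq i\geq j\geq k$.  Fix $i,j,k$.  If $i=j=k$, let
$M$ be the rest of $W$, so that $Z_S(M)\leq X^{6\tau}$.  Lemma 5 with
$g=w=rst$ gives $O(X^{1/2+6\tau+\eps})$ solutions in all.

Otherwise $2i\geq j+k+1$.  Put $M=W/(s^jt^k)$, for which there are
$X^{1/3+4\tau+o(1)}$ choices, and put
\[Y=X^{1/3+\tau},\qquad \sigma=\frac1{32k_0},\qquad
\phi=\frac{j+k}4-\frac18.\]
The functions $s$ and $t$ have size $O(Y)$.  As
$\langle M\rangle\geq Y^{i(1-9\tau)}$, the function $g=z-z_0$ has size
$O(Y^\phi)$ on each class, by (\ref{size}).  Since $\sigma/3>10\tau$, it
is enough to prove that each class has $O(Y^{1-\sigma+\eps})$ elements.
If $j=k=1$ this follows from (F), so assume that $j+k\geq3$.  Let
${\mathcal P}$ be the set of pairs $(s,t)$ coming from one class.  Each
pair comes from at most two values of $z$.

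We claim that an irreducible plane curve of bounded degree contains
$O(Y^{1/2+\eps})$ points of ${\mathcal P}$.  For degree at least $2$
this is (G).  Consider a line through two points of ${\mathcal P}$,
parametrized by $w=s$ or $w=t$, and let $f(w)$ be the restriction of
$a+bMs^jt^k$.  If the line is parallel to an axis, the roots of $f$ are
simple.  If it is not, then $f-a$ has degree $j+k\geq3$ and at most two
distinct roots.  These account for all but at most one of the zeros of
$f'$, so $f$ again has a simple root.  Thus $z^2=f(w)$ is absolutely
irreducible, and the claim follows from Lemma 5.

We now compare auxiliary curves for overlapping moduli, an idea of
Salberger [Sa].  Fix an integer $J\geq1/\sigma$, and put
$P=Y^{(1/2-\sigma)/J}$.  Let ${\mathcal Q}$ be the set of products of
$J$ distinct primes with norms in $[P,2P]$, outside $S$ and not
dividing $jkM$.  Then $\#{\mathcal Q}=Y^{1/2-\sigma+o(1)}$.  The surface
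$z^2=a+bMs^jt^k$ is irreducible, and is smooth modulo each of these
primes.

The monomials $s^{e_1}t^{e_2}g^{e_3}$ not divisible by $s^jt^k$ are
linearly independent on the surface.  As $U\rightarrow\infty$, the
number $N$ of them with $e_1+e_2+\phi e_3\leq U$ is asymptotic to
$(j+k)U^2/2\phi$, and the mean of $e_1+e_2+\phi e_3$ is asymptotic to
$2U/3$.  We have
\[\frac{U}{\sqrt{2N}}\rightarrow\sqrt{\frac{\phi}{j+k}}\leq
\frac12-2\sigma.\]
So for a large fixed $U$, Lemma 4 applies to every $\q\in{\mathcal Q}$.
Take the norms of the resulting functions to $K[s,t]$, and multiply
over the at most $2^J$ residues of $z$.  We find that the points of
${\mathcal P}$ in any one residue class modulo $\q$ lie on a plane curve
of bounded degree.  For $p\in{\mathcal P}$, let $\Gamma_\q(p)$ be an
irreducible component through $p$ of the curve attached to its class.

Suppose that $\q$ and $\q'$ differ in one prime.  There are
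$O(Y^{1-2\sigma}P^2)=O(Y^{1-\sigma})$ classes modulo their least common
multiple.  By B\'ezout's theorem, each contains $O(1)$ points with
$\Gamma_\q(p)\neq\Gamma_{\q'}(p)$.  Fix $\q_0\in{\mathcal Q}$.  Any $\q$
can be reached from $\q_0$ in at most $J$ such steps.  So, for each
$\q$, we have $\Gamma_\q(p)=\Gamma_{\q_0}(p)$ for all but
$O(Y^{1-\sigma})$ points $p$.

We may assume that $\#{\mathcal P}$ exceeds a large multiple of
$Y^{1-\sigma}$.  For each $\q$, the non-exceptional points fall into
$O(Y^{1-2\sigma})$ sets according to their residue class and component.
By Cauchy's inequality, there are
$\gg(\#{\mathcal P})^2Y^{2\sigma-1}$ pairs $p\neq p'$ which are
congruent modulo $\q$ and have $\Gamma_{\q_0}(p)=\Gamma_{\q_0}(p')$.  A
given pair is congruent modulo only $O(1)$ elements of ${\mathcal Q}$.
Summing over $\q$ and using the claim, we obtain
\[\#{\mathcal Q}\cdot(\#{\mathcal P})^2\,Y^{2\sigma-1}\ll
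\#{\mathcal P}\cdot Y^{1/2+\eps}.\]
Hence $\#{\mathcal P}\ll Y^{1-\sigma+2\eps}$, as required.

Together with Lemma 3, the three cases prove part (iii) with
$\delta=\tau/2$.  \qed

\end{document}
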